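\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thr]{Example}
\numberwithin{equation}{section}
\def\LL{\mathbb L}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\M{\mathcal M}\def\fM{\mathfrak M}\def\K{\mathcal K}\def\fa{\mathfrak a}
\def\cG{\mathcal G}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cU{\mathcal U}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\al{\alpha}\def\la{\lambda}\def\si{\sigma}\def\ga{\gamma}\def\Ga{\Gamma}\def\eps{\varepsilon}
\def\DMO{\DeclareMathOperator}
\DMO{\GL}{GL}\DMO{\SL}{SL}\DMO{\Exp}{Exp}\DMO{\Sym}{Sym}\DMO{\Bun}{Bun}
\DMO{\Fl}{Fl}\DMO{\Lv}{Lv}\DMO{\Lev}{Lev}\DMO{\Opp}{Opp}\DMO{\Aut}{Aut}
\DMO{\Lie}{Lie}\DMO{\tr}{tr}\DMO{\Fr}{Fr}\DMO{\DM}{DM}\DMO{\Var}{Var}\DMO{\Sq}{Sq}

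\begin{document}
\title[Motives of moduli spaces of stable principal bundles]{Motives of moduli spaces of stable principal bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any split reductive group $G$ and any degree, we express the motive of the moduli space of stable $G$-bundles on a curve through stacks of semistable bundles, and deduce closed formulas for its number of points and its virtual Hodge polynomial. For $G=\GL_n$ this proves a conjecture of Mozgovoy in the Grothendieck ring of rational Chow motives. In the Grothendieck ring of varieties, the conjecture is shown to fail for every complex curve of genus at least two and every slope.
\end{abstract}
\maketitle

\section{Introduction}
Fix a smooth projective geometrically connected curve $X$ of genus $g$ over a perfect field $k$ and a split connected reductive group $G$. For $d\in\pi_1(G)$, let $\M_G(d)$ be the moduli space of stable $G$-bundles of degree $d$; for $G=\GL_n$ we write $\M(n,d)$. The stack of semistable bundles is well understood. Its invariants satisfy the recursion of Harder, Narasimhan, Desale, Ramanan, Atiyah and Bott \cite{HN,DR,AB}, solved by Zagier \cite{Za} for $\GL_n$ and by Laumon and Rapoport \cite{LR} for reductive groups. Hodge numbers were treated by Earl and Kirwan \cite{EK} and, for all $G$, by Liu and Schaffhauser \cite{LS}. For motives in the case of $\GL_n$, see \cite{dB,BD}. These results describe $\M_G(d)$ only when every semistable bundle is stable, which never happens for a nontrivial simply connected group.

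For vector bundles this restriction was removed by Mozgovoy \cite{M}. Let $R_\al$ be the class of the stack of semistable bundles of rank and degree $\al=(n,d)$, let $A_\al$ be the class of $\M(\al)$, and put $R_\mu=1+\sum R_\al x^\al$ and $A_\mu=\sum A_\al x^\al$, with sums over $d/n=\mu$. Define $x^{\al}\circ x^{\al'}=\LL^{(g-1)nn'}x^{\al+\al'}$, where $\LL$ is the class of the affine line. The main theorem of \cite{M} states that
\begin{equation}\label{eq:moz}
R_\mu\circ\Exp\Big(\frac{A_\mu}{1-\LL}\Big)=1
\end{equation}
if classes are understood as numbers of points over finite fields. The same identity is conjectured there for virtual Hodge polynomials and for motives. The Hodge version can be derived from the point count by a theorem of Katz \cite{Ka}, but this method does not reach motives. Later work includes an approach through Kirwan's desingularization, made explicit in rank two \cite{GM}, and results on the intersection cohomology of moduli spaces of semistable bundles \cite{MR,BDIKP}. Absolutely indecomposable $G$-bundles were counted by Jakob and Yun \cite{JY}. We know of no earlier count of stable $G$-bundles for general $G$.

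We extend the theorem of \cite{M} from $\GL_n$ to all $G$ and from point counts to motives, with no condition on the degree, the genus or the characteristic. In the localized Grothendieck ring of Chow motives with rational coefficients we prove (Theorem \ref{thr:inv})
$$[\M_G(d)]=\frac{(1-\LL)^{\dim Z(G)}}{\#W}\sum_{w\in W}\ \sum_{L=wL}m_w(L)\,b(L,w).$$
Here $W$ is the Weyl group, $L$ runs through the $w$-invariant Levi subgroups containing a fixed maximal torus, $m_w$ is the M\"obius function of their poset, and $b(L,w)$ is an alternating sum of twisted classes of stacks of semistable bundles. For $\GL_n$ we obtain \eqref{eq:moz} for motives (Corollary \ref{crl:gl}). We evaluate $b(L,w)$ in closed form for numbers of points and for Hodge polynomials, though not for motives (Theorem \ref{thr:closed}). Thus these two invariants of $\M_G(d)$ are finite sums depending only on the root datum, the degree and the zeta function of $X$.

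The proof in \cite{M} rests on Reineke's inversion formula in the Hall algebra \cite{Re}. We replace it by an identity for a single semistable bundle, which compares its parabolic reductions of degree zero with its stable Levi reductions (Theorem \ref{thr:local}). This is a motivic form of the Solomon--Tits theorem and of Serre's description of convex subcomplexes of buildings \cite{Se}. M\"obius inversion over Levi subgroups is familiar from point counts of character varieties, see e.g.\ \cite{KNWG}.

The strongest reading of the motivic conjecture places it in the completed Grothendieck ring of varieties, where the formula of \cite{BD} holds. We show that there \eqref{eq:moz} is false for every complex curve of genus $g\ge2$ and every slope (Theorem \ref{thr:false}). A related doubt about this ring was raised by Meinhardt and Reineke \cite[\S6]{MeR}. As in the work of Ekedahl \cite{Ek} and Efimov \cite{Ef}, we distinguish classes by integral cohomology. The topological input is Totaro's description of the Hilbert scheme of two points \cite{To}.

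Section \ref{sec:prelim} collects facts on motivic classes and principal bundles. Section \ref{sec:adm} studies the reductions of one semistable bundle. The main formula is proved in Section \ref{sec:main} and made explicit in Section \ref{sec:closed}. Section \ref{sec:var} treats the Grothendieck ring of varieties.

\section{Preliminaries}\label{sec:prelim}
\subsection{Motivic classes}
Let $\DM(S)$ be the category of constructible motives with rational coefficients over a scheme $S$ \cite{CD}. We use the six operations, localization, continuity, invariance under finite surjective radicial morphisms, and the conservativity of field extensions. A local system always has coefficients in $\Q$ and finite monodromy. For a local system $V$ on an $S$-scheme $a:Y\to S$, put $h_c(Y,V)=a_!V$. Let $\LL=[h_c(\mathbb A^1)]$ and
$$\Lambda=\Q[\LL^{\pm1},(1-\LL^n)^{-1}:n\ge1],\qquad
\K(S)=K_0(\DM(S))\otimes_{\Z[\LL^{\pm1}]}\Lambda.$$
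The ring $K_0(\DM(k))$ is the Grothendieck ring of rational Chow motives \cite{Bo}. Symmetric powers of objects make it, and hence $\K(k)$, a $\la$-ring \cite{FH,Gu}. We write $\Exp(f)=\sum_n\Sym^nf=\exp(\sum_r\psi_r(f)/r)$.

All quotients are stack quotients. A stack $\cX$ of finite type with affine stabilizers is stratified by quotients $Y/\GL_n$ \cite{Kr}. Its class $[\cX,V]$ is the sum of the elements $[h_c(Y,V)]/[\GL_n]$. This is well defined because $\GL_n$-torsors are Zariski locally trivial. We extend it $\Lambda$-linearly in $V$.

\begin{lmm}\label{lmm:fibre}
Let $f_i:\cX_i\to\cX$ be finitely many morphisms of such stacks, let $V_i$ be local systems on $\cX_i$ and let $c_i\in\Lambda$. Assume that the fibres satisfy $\sum c_i[\cX_{i,x},V_i]=0$ in $\K(F)$ for every perfect field $F$ and every $x\in\cX(F)$. Then $\sum c_i[\cX_i,V_i\otimes f_i^*V]=0$ for every local system $V$ on $\cX$.
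\end{lmm}
\begin{proof}
Stratifying and pulling back to a $\GL_n$-torsor, we may assume that $\cX$ is a scheme $S$. The relative class $\sum c_i[\cX_i,V_i]\in\K(S)$ vanishes at a generic point, hence on an open subset by continuity. By localization and noetherian induction it is zero. Tensor it with $V$ and push it forward to $k$.
\end{proof}

\subsection{Finite group actions}
Let $w$ be an automorphism of finite order of a motive $N$. Write $N=\bigoplus N_r$, where the $r$-th cyclotomic polynomial of $w$ kills $N_r$. Define the twisted class $[N]_w=\sum c_r[N_r]$, where $c_r\in\Q$ is the mean of the primitive $r$-th roots of unity.

If a finite group $\Ga$ acts on a stack $\cZ$, then $\cZ$ is stratified by quotients $Y/\GL_n$ with a commuting action of $\Ga$ on $Y$ (stratify $\cZ/\Ga$). Let $[\cZ]_w$ be the sum of the elements $[h_c(Y)]_w/[\GL_n]$. For every representation $V$ of $\Ga$ over $\Q$,
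\begin{equation}\label{eq:char}
[\cZ/\Ga,V]=\frac1{\#\Ga}\sum_{w\in\Ga}\tr(w,V)[\cZ]_w.
\end{equation}
Indeed, embed $\Ga$ in $\SL_m(k)$. By homotopy invariance it acts trivially on $h_c(\GL_m)$, so $[Y/\Ga,V]=[(N\otimes V)^\Ga]$ for $N=h_c(Y)$. Both sides of \eqref{eq:char} for $Y$ are therefore values of the additive map $V'\mapsto[(N\otimes V')^\Ga]$ on virtual representations independent of $N$. These virtual representations coincide, as one sees by taking vector spaces for $N$.

Formula \eqref{eq:char} determines $[\cZ]_w$ among the class functions depending only on the subgroup $\langle w\rangle$. Strata not preserved by $w$ contribute nothing to $[\cZ]_w$.

\subsection{Reduction to finite fields}
Call a pair $(Y,V)$ over a perfect field $F$ \emph{geometrically Tate} if $h_c(Y_{\bar F},V)$ lies in the thick subcategory generated by the Tate motives. Flag varieties are examples. Another example is a homogeneous space $H/A$ of a connected reductive group, where $S=A^\circ_{\rm red}$ is a torus and $V$ is constant on $H/S$. Its motive is a summand of a sum of copies of $h_c(H/S)$, which is Tate by the Bruhat decomposition.

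\begin{lmm}\label{lmm:count}
Let $R\subset F$ be a finitely generated ring, let $(Y_i,V_i)$ be finitely many pairs over $R$ that are geometrically Tate over $F$, and let $c_i\in\Lambda$. If
$$\sum_ic_i(q)\sum_{y\in Y_i(\F_q)}\tr(\Fr_y,V_i)=0$$
for all homomorphisms $R\to\F_q$, then $\sum c_i[Y_{i,F},V_i]=0$ in $\K(F)$.
\end{lmm}
\begin{proof}
By continuity we may enlarge $R$ and replace $F$ by the perfect closure of its fraction field. Our motives become Tate over a finite extension, so they lie in the thick subcategory generated by the motives $V(n)[2n]$, with $V$ a Galois representation with finite image. These form an idempotent complete category of Chow motives, so their classes generate the Grothendieck group of the subcategory \cite{Bo}. After clearing denominators our element is therefore $\sum_n[V_n']\LL^n$, with virtual representations $V'_n$. Its $\ell$-adic realization vanishes by the trace formula and Chebotarev's theorem. The cyclotomic character has infinite order, so all $V'_n$ vanish.
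\end{proof}

For a local system $\fa$ of rank $r$, put
$$\det(\LL-\fa)=\sum_i(-1)^i\LL^{r-i}{\textstyle\bigwedge^i}\fa,\qquad \eps=(-1)^r\det\fa.$$
The trace of an element $w$ on $\eps$ is $\det(-w|\fa)=(-1)^{\dim\fa^w}$.

\begin{crl}\label{crl:gerbe}
Let $\cZ$ be a stack over $F$ with a single geometric point, whose automorphism group $A$ is such that $S=A^\circ_{\rm red}$ is a central torus. Then $[\cZ,\det(\LL-\fa)]=1$, where $\fa=X_*(S)_\Q$.
\end{crl}
\begin{proof}
The stack $\cZ_{\rm red}$ is a gerbe $Y/\GL_n$, and $Y$ is geometrically Tate. The torus $S$ descends to $F$ because it is central. By Lang's theorem, such a gerbe over $\F_q$ has $1/\#S(\F_q)=1/\det(q-\Fr|\fa)$ points. Apply Lemma \ref{lmm:count}.
\end{proof}

\subsection{Principal bundles}
Fix a pinning of $G$, with maximal torus $T$, Weyl group $W$ and simple roots $\Delta$. Let $\varpi_\al$ be the fundamental weights, normalized to vanish on the centre. Let $\Lev$ be the poset of Levi subgroups containing $T$. For $L\in\Lev$, let $W_L$ be its Weyl group and let $\fa_L=\pi_1(L)_\Q\subset X_*(T)_\Q$ be the space of its central rational cocharacters. The image of $\nu\in\pi_1(L)$ in $\fa_L$ is its slope, and we evaluate weights on $\nu$ through the slope.

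For $I\subset\Delta$, let $P_I=L_IU_I$ be the standard parabolic subgroup, with $P_\Delta=G$, and put $\fa_I=\fa_{L_I}$. The sum of the roots of $U_I$ is
\begin{equation}\label{eq:rho}
2\rho_I=\sum_{\al\notin I}\langle2\rho_I,\al^\vee\rangle\varpi_\al,\qquad\text{with }\langle2\rho_I,\al^\vee\rangle>0.
\end{equation}

Let $E$ be a $G$-bundle and let $\cG$ be its automorphism group scheme over $X$. Reductions of $E$ to $P_I$ correspond to parabolic subgroups $\cP\subset\cG$ of type $I$. Each has a degree in $\pi_1(L_I)$, and hence numbers $\varpi_\al(\cP)$ for $\al\notin I$. The bundle is semistable (respectively, stable) if over an algebraically closed field all these numbers, for all $\cP$, are $\le0$ (respectively, $<0$). We call $\cP$ \emph{admissible} if its numbers vanish. For semistable $E$ this is equivalent, by \eqref{eq:rho}, to $\deg\Lie\cU_\cP=0$, where $\cU_\cP$ is the unipotent radical.

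Fix $d\in\pi_1(G)$. The kernel of $\pi_1(L)\to\pi_1(G)$ is torsion free, so $d$ has at most one lift $d_L$ with the same slope. Let $\fM_L^{ss}\supset\fM^s_L$ be the stacks of semistable and stable $L$-bundles of degree $d_L$; they are empty if $d_L$ does not exist. Let $\M_L$ be the coarse space of $\fM^s_L$, see \cite{Ra,GLSS}. We use only that $\fM_L^s\to\M_L$ is bijective on geometric points and that automorphisms of $L$ fixing $d_L$ act on $\M_L$, the inner ones trivially. So one may equally take the union of the coarse spaces of an invariant stratification by gerbes.

Let $\Bun_{P_I}^{\nu,ss}$ be the stack of $P_I$-bundles of degree $\nu$ with semistable associated $L_I$-bundle. It is of finite type. Over an algebraically closed field, every $G$-bundle has a unique reduction of this kind with $\al(\nu)>0$ for all $\al\notin I$ \cite{Be,Sch}. This gives the Harder--Narasimhan (HN) stratification.

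The group $U_I$ has a canonical filtration with linear quotients \cite[XXVI.2.1]{SGA}, so $\Bun_{P_I}\to\Bun_{L_I}$ is a tower of torsors under vector bundle stacks. Let $\si$ be a pinned automorphism of finite order fixing $I$ and $\nu$. Riemann--Roch, Lemma \ref{lmm:fibre} and \eqref{eq:char} give
\begin{equation}\label{eq:PL}
[\Bun_{P_I}^{\nu,ss}]_\si=\LL^{(g-1)\dim U_I-2\rho_I(\nu)}[\Bun_{L_I}^{\nu,ss}]_\si,
\end{equation}
and likewise over any invariant substack of finite type of $\Bun^\nu_{L_I}$.

\section{Reductions of a semistable bundle}\label{sec:adm}
In this section $X$, $G$ and $E$ are defined over a perfect field $F$, and $G$ need not be split. Unless stated otherwise, $F$ is algebraically closed. Then $E$ is trivial over $K=F(X)$ by the theorem of Steinberg, Borel and Springer, and parabolic subgroups of $\cG_K$ extend uniquely to $X$. Let $\Fl_I(E)$ be the scheme of admissible parabolic subgroups of type $I$. Let $V_I$ be the Weyl module of highest weight $2\rho_I$, so that $G/P_I\subset\mathbb P(V_I)$.

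\begin{lmm}\label{lmm:convex}
If $\cP$ is admissible, then $E$ is semistable if and only if the Levi bundle associated with $\cP$ is semistable. If $E$ is semistable, then:
\begin{enumerate}
\item This Levi bundle is stable if and only if $\cP$ is minimal admissible.
\item If $\cP,\cQ$ are admissible, so is the parabolic subgroup with generic fibre $(\cP\cap\cQ)\cU_\cQ$. All minimal admissible subgroups have the same dimension.
\item Admissible subgroups that are opposite generically are opposite everywhere.
\item The schemes $\Fl_I(E)$ are proper.
\end{enumerate}
\end{lmm}
\begin{proof}
Any two parabolic subgroups of $\cG_K$ contain a common split maximal torus. The parabolic subgroups containing this torus correspond to the cones of its Weyl fan. For a real weight $\xi$, choose a Borel subgroup $\mathcal B$ for which $\xi$ is dominant, and put $f(\xi)=\xi(\deg\mathcal B)-\xi(d)$. The function $f$ is well defined and concave. This is Behrend's complementary polyhedron \cite[\S6]{Be}; concavity across a wall amounts to the fact that the degrees of two distinct line subbundles of a rank two bundle add up to at most its degree.

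Parabolic reductions of the Levi bundle of an admissible $\cP$ correspond to parabolic subgroups of $\cP$, with the same numbers $\varpi_\al$. This gives (1) and one direction of the first claim. Conversely, if the Levi bundle is semistable, then $f$ has a local maximum $0$ at an interior point $\xi_\cP$ of the cone of $\cP$. Hence $f\le0$ for every split maximal torus of $\cP_K$, and $E$ is semistable.

In (2), concavity and $f\le0$ give $f(\xi_\cQ+t\xi_\cP)=0$ for $t>0$. For small $t$ this point is interior to the cone of $(\cP\cap\cQ)\cU_\cQ$, which is thus admissible. If both subgroups are minimal, it follows that their cones have the same span, so they have a common Levi factor over $K$.

In (3), the map $\Lie\cU_\cP\oplus\Lie\cQ\to\Lie\cG$ is a generic isomorphism between bundles of degree zero, hence an isomorphism.

For (4), consider the invertible subsheaves of degree zero of $E\times^GV_I$ lying in the cone over $E/P_I$. They form a closed subscheme of a Quot scheme. By semistability their saturations have degree $\le0$. So they are subbundles, and this subscheme is $\Fl_I(E)$.
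\end{proof}

Put $H=(\Aut E)^\circ_{\rm red}$, a connected linear algebraic group. The next lemma is known (cf.\ \cite{Ra,He}); we give a proof valid in all characteristics.

\begin{lmm}\label{lmm:aut}
If $E$ is stable, then $H$ is the maximal central torus of $G$.
\end{lmm}
\begin{proof}
Let $u(t)$ be a subgroup of $H$ isomorphic to $\mathbb G_m$ or $\mathbb G_a$. It is enough to show that $u$ is central in $\cG$: then $H$ is the product of the central torus and a unipotent group containing no $\mathbb G_a$. By the Cartan decomposition, $u=k_1\la(t)k_2$ with $k_i\in G(K[[t^{-1}]])$ and $\la$ dominant.

Suppose that $I=\{\al\in\Delta\mid\al(\la)=0\}$ differs from $\Delta$. The leading coefficient of the action of $u(t)$ on $E\times^GV_I$ is an endomorphism of this bundle. Generically it equals $k_1(\infty)\circ\mathrm{pr}\circ k_2(\infty)$, where $\mathrm{pr}$ is the projection onto the highest weight line. It therefore gives a nonzero map from the quotient line bundle defined by a reduction to the opposite of $P_I$ to the line subbundle defined by a reduction to $P_I$. By stability the first has positive degree and the second negative degree, a contradiction.

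So $\la$ is central and $\mathrm{Ad}\,u(t)$ is regular at $t=\infty$. For $\mathbb G_m$ the same holds at $t=0$. Thus $\mathrm{Ad}\,u$ is constant.
\end{proof}

From now on $E$ is semistable. Over any perfect field, the scheme $\Fl(E)=\bigsqcup_I\Fl_I(E)$ is defined and carries a local system $\fa$ with stalks $\fa_I$. Let $\Fl^r$ be its part with $\#(\Delta\setminus I)=r$. Since $\det\fa_I=\det\fa_G\otimes\det\Q^{\Delta\setminus I}$, the pullbacks along $\Fl_I\to\Fl_{I\cup\al}$, combined with exterior multiplication by $\al$, define a complex
$$h_c(\Fl^0,\det\fa)\to h_c(\Fl^1,\det\fa)\to\cdots.$$
It comes from a complex in the pseudo-abelian $\Q$-linear hull of the category of proper $F$-schemes, so it has a total object $C(E)\in\DM(F)$. The class of $C(E)$ is $\pm[\Fl(E),\eps]$.

\begin{prp}\label{prp:opp}
Let $\cP$ be minimal admissible and let $\Opp(\cP)$ be the scheme of admissible subgroups opposite to it. Then $C(E)\simeq h_c(\Opp(\cP))$ up to a shift.
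\end{prp}
\begin{proof}
Let $J$ be the type of $\cP$ and let $\Phi_J$ be the set of roots of $L_J$. List the minimal representatives $w_1,w_2,\dots$ of $W_{L_J}\backslash W$ by nondecreasing length. The generic relative position of $\cP$ and $\cQ\in\Fl_I$ is a double coset. Its minimal element is some $w=w_n$ with $I\subset A(w):=\{\al\in\Delta\mid w\al>0\}$. This defines strata $\Fl_I^w$.

The union of the first $n$ strata is closed, since it is given by a closed condition at every point of $X$. The projections $\Fl_I\to\Fl_{I\cup\al}$ either preserve $w$ or decrease its length. Hence $C(E)$ is an iterated extension of the total objects $C_w$ of the cubes $(h_c(\Fl_I^w))_{I\subset A(w)}$, and the maps $\Fl_I^w\to\Fl^w_{I\cup\al}$ in these cubes are proper.

Suppose that $w\al\notin\Phi_J$ for some $\al\in A(w)$. Let $I\subset A(w)\setminus\al$ and $\cQ'\in\Fl^w_{I\cup\al}$. Over $K$ we may assume that $\cP=P_J$ and $\cQ'={}^wP_{I\cup\al}$. By \cite[\S\S2.7--2.8]{Ca},
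$$(\cP\cap\cQ')\cU_{\cQ'}={}^wP_{(I\cup\al)\cap w^{-1}J}\subset{}^wP_I.$$
The subgroups of $\cQ'$ of type $I$ in position $w$ are the conjugates of ${}^wP_I$ under $\cP\cap\cQ'$. So there is exactly one, and it is admissible by Lemma \ref{lmm:convex}(2). Thus $\Fl_I^w\to\Fl^w_{I\cup\al}$ is proper and bijective on geometric points. All edges of the cube in the direction $\al$ are isomorphisms, and $C_w=0$.

If there is no such $\al$, then $w^{-1}$ sends the cone of $P_J$ into the antidominant chamber. This determines $w$, and ${}^wP_{A(w)}$ is opposite to $P_J$. No admissible subgroup has smaller dimension than $\cP$, so $\Fl_I^w$ is empty for $I\ne A(w)$. Finally, $\Fl^w_{A(w)}=\Opp(\cP)$.
\end{proof}

A \emph{stable Levi subgroup} of $\cG$ is the intersection of two opposite minimal admissible subgroups. Equivalently, it is the automorphism group scheme of a reduction of $E$ to a bundle in some $\fM_L^s$. Let $\Lv(E)$ be the space of these subgroups, and let $\fa$ be the local system of their central rational cocharacters. We call $E$ polystable if $\Lv(E)$ is nonempty.

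A cocharacter $\la$ of $H$ defines opposite parabolic subgroups $\cP(\pm\la)\subset\cG$. They are admissible, since the Lie algebras of their unipotent radicals have nonpositive degrees with sum zero.

\begin{prp}\label{prp:poly}
Let $E$ be polystable. Then:
\begin{enumerate}
\item Taking the maximal central torus is a bijection from stable Levi subgroups to maximal tori of $H$.
\item The group $H$ is reductive, and the stabilizer in $H$ of every admissible $\cQ$ is parabolic.
\item If this stabilizer contains a maximal torus $S$ of $H$, then $\cQ=\cP(\la)$ for some $\la\in X_*(S)$.
\end{enumerate}
\end{prp}
\begin{proof}
A stable Levi subgroup is the centralizer of its maximal central torus $S\subset H$. By Lemma \ref{lmm:aut}, $Z_H(S)=S$. So $S$ is maximal, and (1) follows from the conjugacy of maximal tori.

By Proposition \ref{prp:opp}, $C(E)\ne0$. Hence every minimal admissible $\cP$ has an admissible opposite $\cP^-$. Let $S$ be the maximal central torus of $\cL=\cP\cap\cP^-$, and write $\cP=\cP(\la)$ with $\la\in X_*(S)$. By Lemma \ref{lmm:convex}(3), every point of $\Opp(\cP^-)$ is conjugate to $\cP$ by a global section of $\cU_{\cP^-}$. Such sections lie in $H$, as conjugation by $\la^{-1}$ contracts them to $1$. So the orbit of $\cP$ contains its open neighbourhood $\Opp(\cP^-)$.

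Thus all $H$-orbits in the proper scheme $\Fl_I(E)$ containing $\cP$ are open, hence closed, and their stabilizers are parabolic. The stabilizer of any $\cQ\supset\cP$ is then parabolic too. The unipotent radical of $H$ stabilizes $\cP$ and $\cP^-$, so it lies in $Z_H(S)=S$ and is trivial. This proves (2).

Any $\cQ\supset\cP$ contains $\cL$, so it is defined by a cocharacter of $S$. The maximal tori of its stabilizer are conjugate, which gives (3).
\end{proof}

\begin{thr}\label{thr:local}
For a semistable bundle $E$ over any perfect field $F$, we have
$$[\Fl(E),\eps]=[\Lv(E),\eps]\quad\text{in }\K(F).$$
\end{thr}
\begin{proof}
If $E_{\bar F}$ is not polystable, then $\Lv(E)$ is empty and $C(E)=0$ by Proposition \ref{prp:opp}. Otherwise both pairs are geometrically Tate. Indeed, by Proposition \ref{prp:poly}, up to radicial maps $\Fl(E)_{\bar F}$ is a finite union of flag varieties of $H$, and $\Lv(E)_{\bar F}$ is $H/N_H(S)$. Spread out $X$, $G$ and $E$ to a semistable family over a finitely generated ring. By Lemma \ref{lmm:count} it remains to compare traces of Frobenius for $F=\F_q$, where we may again assume that $E_{\bar F}$ is polystable.

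Let $Q\subset H$ be a rational parabolic subgroup and $S\subset Q$ a rational maximal torus. The stabilizer of $\cP(\la)$ is the parabolic subgroup of $H$ defined by $\la$. So the relatively open cone of $Q$ in $X_*(S)_{\mathbb R}$ is the disjoint union of the cones of the admissible $\cP$ with stabilizer $Q$. The cone of $\cP$ spans the stalk $\fa_\cP$, and it contains a Frobenius invariant point exactly when $\cP$ is rational. Taking compactly supported Euler characteristics of the fixed loci, we get
$$\sum_\cP(-1)^{\dim\fa_\cP^{\Fr}}=(-1)^{\dim\fa_Q^{\Fr}},$$
where the sum is over rational $\cP$ with stabilizer $Q$, and $\fa_Q$ is the span of the cone of $Q$.

The two traces are therefore $\sum_Q(-1)^{\dim\fa_Q^{\Fr}}$ and $\sum_S(-1)^{\operatorname{rk}_{\F_q}S}$, summed over the rational parabolic subgroups and the rational maximal tori of $H$. Both equal $(-1)^{\operatorname{rk}_{\F_q}H}q^N$, where $N$ is the number of positive roots of $H$. These are the two classical formulas for the degree of the Steinberg character \cite[\S\S3.4, 6.2, 6.4]{Ca}.
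\end{proof}

\section{Motive of the moduli space}\label{sec:main}
For a pinned automorphism $\si$ of $G$ of finite order fixing $d$, define
\begin{equation}\label{eq:b}
b(G,\si)=\sum_{I=\si I}(-1)^{\dim\fa_I^\si}\LL^{(g-1)\dim U_I}[\fM^{ss}_{L_I}]_\si\in\K(k).
\end{equation}
Write $\Lev^w$ for the poset of Levi subgroups in $\Lev$ preserved by $w$.

\begin{thr}\label{thr:main}
In $\K(k)$ we have
$$b(G,\si)=\frac1{\#W}\sum_{w\in W\si}\ \sum_{L\in\Lev^w}\frac{[\M_L]_w}{\det(1-\LL w|\fa_L)}.$$
\end{thr}
\begin{proof}
Let $\Ga=\langle\si\rangle$, $\hat G=G\rtimes\Ga$, $\hat W=W\rtimes\Ga$ and $\cX=\fM_G^{ss}/\Ga$. An $F$-point of $\cX$ is a $\Ga$-torsor over $F$ together with a semistable bundle $E$ under the corresponding form of $G$. Let $V$ be a representation of $\Ga$.

By Lemma \ref{lmm:convex}, the stack $\cX'=(\bigsqcup_I\Bun_{P_I}^{d_{L_I},ss})/\Ga$ maps to $\cX$ with fibres $\Fl(E)$. By \eqref{eq:char} and \eqref{eq:PL},
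$$[\cX',\eps\otimes V]=\frac1{\#\Ga}\sum_{\tau\in\Ga}\tr(\tau,V)\,b(G,\tau).$$

For $L\in\Lev$, put $\Ga_L=N_{\hat G}(L)/L=N_{\hat W}(L)/W_L$. Let $\cY_L$ be the stack of families of $N_{\hat G}(L)$-bundles whose associated $\Ga_L$-torsor comes from the base, and whose $L$-reduction over this torsor lies in $\fM_L^s$. The union $\cY$ of the stacks $\cY_L$ over $L\in\Lev/\hat W$ maps to $\cX$ with fibres $\Lv(E)$.

By Lemma \ref{lmm:aut}, Corollary \ref{crl:gerbe} applies to the fibres of $\cY_L\to\M_L/\Ga_L$. So Lemma \ref{lmm:fibre} gives
$$[\cY_L,\det(\LL-\fa_L)\otimes V']=[\M_L/\Ga_L,V']$$
for all representations $V'$ of $\Ga_L$. The character values $\det(\LL-w|\fa_L)$ are invertible in $\Lambda$, and $\det(-w)/\det(\LL-w)=1/\det(1-\LL w)$. Hence \eqref{eq:char} gives
$$[\cY,\eps\otimes V]=\frac1{\#\hat W}\sum_{w\in\hat W}\tr(w,V)\sum_{L\in\Lev^w}\frac{[\M_L]_w}{\det(1-\LL w|\fa_L)}.$$

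By Theorem \ref{thr:local} and Lemma \ref{lmm:fibre}, $[\cX',\eps\otimes V]=[\cY,\eps\otimes V]$ for all $V$. Both sides of the theorem, as functions on $\Ga$, are unchanged when the argument is raised to a power prime to $\#\hat W$. So they are equal.
\end{proof}

Let $w\in W$ and $L\in\Lev^w$. The coset $W_Lw$ contains a unique element preserving the positive roots of $L$. It defines a pinned automorphism of $L$ fixing $d_L$, and we denote by $b(L,w)$ the corresponding class \eqref{eq:b} for $(L,d_L)$. We put $b(L,w)=0$ if $d_L$ does not exist. Define integers $m_w(L)$ by
$$\sum_{L\in\Lev^w,\ L\supset M}m_w(L)=\delta_{M,G},\qquad M\in\Lev^w.$$

\begin{thr}\label{thr:inv}
In $\K(k)$ we have
$$[\M_G(d)]=\frac{(1-\LL)^{\dim\fa_G}}{\#W}\sum_{w\in W}\ \sum_{L\in\Lev^w}m_w(L)\,b(L,w).$$
\end{thr}
\begin{proof}
Put $s(M,w)=[\M_M]_w/\det(1-\LL w|\fa_M)$. By Theorem \ref{thr:main} for $L$, the class $b(L,w)$ is the mean over $w'\in W_Lw$ of $\sum s(M,w')$, summed over $M\in\Lev^{w'}$ contained in $L$. The number $m_w(L)$ depends only on $W_Lw$, because $W_L$ preserves every Levi subgroup containing $L$. So the double sum equals
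$$\sum_{w\in W}\ \sum_{M\subset L\text{ in }\Lev^w}m_w(L)s(M,w)=\sum_{w\in W}s(G,w)=\#W\cdot s(G,1).\qedhere$$
\end{proof}

\begin{crl}\label{crl:gl}
The identity \eqref{eq:moz} holds over $\K(k)$, for every perfect field $k$ and every slope $\mu$.
\end{crl}
\begin{proof}
Apply Theorem \ref{thr:main} to $G=\GL_n$ and $\si=1$, multiply by $x^{(n,d)}$ and sum over $d/n=\mu$, adding the constant term $1$. On the left we obtain $\sum_j(1-R_\mu)^{\circ j}$, which is the inverse of $R_\mu$. With $N=\bigoplus_\al h_c(\M(\al))x^\al$, the right side is
$$\sum_{j\ge0}\frac1{j!}\sum_{w\in S_j}\frac{[N^{\otimes j}]_w}{\det(1-\LL w|\Q^j)}.$$
If $w$ has cycle lengths $r_1,r_2,\dots$, the denominator is $\prod(1-\LL^{r_i})$. The numerator is $\prod\psi_{r_i}(A_\mu)$, since both class functions have mean $\prod\Sym^{j_i}A_\mu$ over each Young subgroup $\prod S_{j_i}$. So the sum is $\Exp(A_\mu/(1-\LL))$.
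\end{proof}

Taking traces of the powers of Frobenius recovers \cite[Theorem 6.5]{M}. For $k=\C$ we obtain \cite[Conjecture 7.6]{M} for rational Chow motives, and hence \cite[Conjecture 7.4]{M}.

\section{Numbers of points and Hodge polynomials}\label{sec:closed}
We consider two homomorphisms $\chi$ on $\K(k)$.
\begin{enumerate}
\item For $k=\F_q$, let $\chi$ be the trace of Frobenius and let $p(t)=\prod_{j=1}^{2g}(1-\omega_jt)$ be the numerator of the zeta function of $X$.
\item For $k=\C$, let $\chi$ be the virtual Hodge polynomial, $q=uv$ and $p(t)=\prod_j(1-\omega_jt)=(1-ut)^g(1-vt)^g$.
\end{enumerate}
To handle infinite sums we record weights. We replace $\omega_j$ and $q$ by $y\omega_j$ and $y^2q$, compute with Laurent series in $y^{-1}$, and put $y=1$ in the final identity of rational functions. Twisted classes of stacks of all bundles are then convergent sums over HN strata.

Let $\si$ be a pinned automorphism of finite order of a reductive group $L$ with maximal torus $T$. Choose homogeneous free generators $f_i$ of $\Sym(X^*(T)_\C)^{W_L}$ that are eigenvectors of $\si$, with degrees $e_i$ and eigenvalues $\zeta_i$. Put
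$$\Pi(L,\si)=\prod_i\frac{p(\zeta_iq^{e_i-1})}{1-\zeta_iq^{e_i}}\prod_{e_i>1}\frac1{1-\zeta_iq^{e_i-1}}.$$
The eigenvalues in each degree are stable under Galois conjugation, so this depends only on $\langle\si\rangle$.

\begin{lmm}\label{lmm:bun}
For $\nu\in\pi_1(L)^\si$, we have $\chi[\Bun_L^\nu]_\si=(-1)^{\dim\fa_L^\si}\Pi(L,\si)$.
\end{lmm}
\begin{proof}
The cohomology of $\Bun_L^\nu$ is freely generated by the K\"unneth components of positive degree of the characteristic classes $f_i$ \cite{AB,HS}. (The reductive case follows from the semisimple one by the isogeny $L\to L/Z^\circ\times L/[L,L]$. Its kernel lies in the central torus $Z^\circ$, so torsors under the kernel act trivially on cohomology.) Thus the twisted trace on cohomology is $\Pi(L,\si)$.

The stack is smooth of dimension $(g-1)\dim L$, and it is exhausted by invariant open substacks of finite type with complements of growing codimension. By Poincar\'e duality we must invert $q$, $\omega_j$ and $\zeta_i$ and multiply by $q^{(g-1)\dim L}$. By the symmetry $\omega_j\mapsto q/\omega_j$, inversion multiplies the part of $\Pi$ with index $i$ by $\zeta_i^{2-2g}q^{(1-g)(2e_i-1)}$, with an additional factor $-\zeta_i^{-1}$ if $e_i=1$. Now use $\sum(2e_i-1)=\dim L$ and $\prod\zeta_i=\pm1$.
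\end{proof}

Let $I=\si I$ and let $O$ be an orbit of $\si$ in $\Delta\setminus I$. Put $n_O=\sum_{\al\in O}\langle2\rho_I,\al^\vee\rangle$. Let $d_O\in[0,1)$ be the fractional part of $\varpi_\al(\tilde d)$, for any $\al\in O$ and any lift $\tilde d\in X_*(T)$ of $d$. The next proof is a variant of the use of Langlands' lemma in \cite{LR}.

\begin{thr}\label{thr:closed}
We have
$$\chi\,b(G,\si)=\sum_{I=\si I}q^{(g-1)\dim U_I}\,\Pi(L_I,\si)\prod_{O\subset\Delta\setminus I}\frac{q^{-n_Od_O}}{1-q^{-n_O}}.$$
Substituting this formula for the pairs $(L,d_L)$ into Theorem \ref{thr:inv} gives $\#\M_G(d)(\F_q)$ in case (1) and the virtual Hodge polynomial of $\M_G(d)$ in case (2).
\end{thr}
\begin{proof}
The lifts $\nu\in\pi_1(L_I)$ of $d$ are parametrized by the numbers $\varpi_\al(\nu)\in\varpi_\al(\tilde d)+\Z$, $\al\notin I$. A lift is invariant if and only if these numbers are constant on orbits. By \eqref{eq:rho}, \eqref{eq:PL} and Lemma \ref{lmm:bun}, the right side is
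$$\sum_{I=\si I}(-1)^{\dim\fa_I^\si}\sum_\nu\chi[\Bun^\nu_{P_I}]_\si,$$
summed over invariant lifts with $\varpi_\al(\nu)\ge0$ for all $\al\notin I$.

The HN stratification for $L_I$ decomposes $\Bun_{P_I}^\nu$ into the stacks $\Bun_{P_J}^{\la,ss}$ with $J\subset I$, $\la\mapsto\nu$ and $\al(\la)>0$ for $\al\in I\setminus J$. Only invariant pairs $(J,\la)$ contribute. Summing over $I$, we find that the coefficient of $\chi[\Bun_{P_J}^{\la,ss}]_\si$ is
$$(-1)^{\dim\fa_G^\si}\prod_{O\subset\Delta\setminus J}\big(1_{\al(\la)>0}-1_{\varpi_\al(\la)\ge0}\big),\qquad\al\in O.$$
Let $\xi$ be the difference of the slopes of $\la$ and $d$. If the coefficient is nonzero, then $\al(\xi)\varpi_\al(\xi)\le0$ for all $\al\in\Delta$. For a $W$-invariant scalar product,
$$2(\xi,\xi)=\sum_{\al\in\Delta}\al(\xi)\varpi_\al(\xi)(\al^\vee,\al^\vee)\le0.$$
So $\la=d_{L_J}$, and then the coefficient is $(-1)^{\dim\fa_J^\si}$. We obtain \eqref{eq:b}.
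\end{proof}

\begin{exm}
Put $Z(t)=\frac{p(t)}{(1-t)(1-qt)}$, $z_c=\frac{p(c)}{1-cq}$ and $\beta=Z(q)-\frac{q^{g+1}z_1}{1-q^2}$. For $G=\SL_2$ we get $\chi[\M_G]=\beta-\frac12(z_1+z_{-1})$. For $G$ of type $G_2$, with $\zeta$ a primitive cube root of unity,
\begin{align*}
\chi[\M_G]={}&Z(q)Z(q^5)+q^{5g-5}z_1Z(q)\Big(\frac1{1-q^{-3}}+\frac1{1-q^{-5}}\Big)+\frac{q^{6g-6}z_1^2}{(1-q^{-2})^2}\\
&-(z_1+z_{-1})\beta+\frac{5z_1^2+5z_{-1}^2+6z_1z_{-1}-2z_\zeta z_{\bar\zeta}-2z_{-\zeta}z_{-\bar\zeta}}{12}.
\end{align*}
\end{exm}

\section{On the Grothendieck ring of varieties}\label{sec:var}
Now let $k=\C$ and $g\ge2$. Let $\widehat K$ be the dimensional completion of $K_0(\Var_\C)[\LL^{-1}]$, with $\Exp$ defined by symmetric products. We use the standard rules
$$\Sym^2(a+b)=\Sym^2a+ab+\Sym^2b,\qquad\Sym^2(\LL a)=\LL^2\Sym^2a.$$
Let $\ga=(n,d)$ be the coprime pair of slope $\mu$, let $Y=\M(\ga)$, and let $J$ be the Jacobian of $X$.

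Extend the $2$-adic absolute value to $\C$, and let $\cO$ be its valuation ring. The norm of a matrix is the maximum of the absolute values of its entries. For $z\in\C^*$, let $\theta_z$ act on any Hodge structure by $z^{a-b}$ on the component of type $(a,b)$. Its matrices are always taken in integral bases.

\begin{lmm}\label{lmm:z}
There is $z$ such that $|2|<\|\theta_z-1\|<1$ on $H^2(J)$. For such $z$, the operator $\theta_z$ is an automorphism of $H^1(X,\cO)$.
\end{lmm}
\begin{proof}
On $H^2(J)$, the matrix $z^2(\theta_z-1)=\sum_{j\ge1}B_j(z-1)^j$ is a polynomial. Since $g\ge2$, it has the eigenvalue $z^2(z^2-1)$, which has absolute value $1$ at a primitive cube root of unity. So the continuous function $\phi(r)=\max_j\|B_j\|r^j$ satisfies $\phi(0)=0$ and $\phi(1)\ge1$. The value group is dense, so we can choose $z$ with $r=|z-1|<1$ such that $|2|<\phi(r)<1$ and the maximum is attained for only one $j$. Then $\|\theta_z-1\|=\phi(r)$.

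Since $H^2(J)=\bigwedge^2H^1(X)$, the product of any two of the $2g\ge4$ elementary divisors of $\theta_z$ on $H^1(X)$ is a unit. Hence all of them are units.
\end{proof}

Fix such a $\theta=\theta_z$. For an integral Hodge structure $V$, taken modulo torsion, let $e(V)\ge0$ be the logarithm of the largest absolute value of a minor of $\theta$, the empty minor included. This number is independent of the basis, additive on direct sums and unchanged by Tate twists. It vanishes exactly when $\theta$ preserves $V\otimes\cO$. For a smooth projective variety $S$, put
$$e(S)=\sum_ie(H^{2i}(S,\Z))\,t^i.$$
By the blow-up formula and Bittner's presentation \cite{Bi}, this defines an additive map $K_0(\Var_\C)\to\mathbb R[t]$. It satisfies $e(\LL a)=t\,e(a)$, and $\deg e(S)\le\dim S$ for every variety $S$. So it extends to a continuous map $e:\widehat K\to\mathbb R((t^{-1}))$.

Call a smooth projective variety \emph{tame} if $\theta$ preserves its cohomology with coefficients in $\cO$, modulo torsion. Products of tame varieties are tame. Hence $e$ vanishes on the closed subring $\mathcal T\subset\widehat K$ generated by these varieties and $\LL^{-1}$.

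\begin{lmm}\label{lmm:tame}
All classes $R_\al$ lie in $\mathcal T$. The variety $Y$ is tame, and $\theta$ commutes with the linear extensions of the Steenrod squares $\Sq^{2i}$ to $H^*(Y,\cO/2)$.
\end{lmm}
\begin{proof}
The integral cohomology rings of $J$ and of $\Sym^jX$ are generated by $H^1(X)$ and algebraic classes \cite{Mac}, so these varieties are tame. The stack of all bundles of rank $r$ and fixed degree has class
$$\LL^{(r^2-1)(g-1)}\frac{[J]}{\LL-1}\prod_{i=2}^r\sum_{j\ge0}[\Sym^jX]\LL^{-ij}\in\mathcal T,$$
see \cite{BD,GHS}. The HN recursion gives $R_\al\in\mathcal T$.

By \cite[\S9]{AB}, the ring $H^*(Y,\Z)$ is torsion free. It is generated by the K\"unneth components of the Chern classes of a universal bundle and by the Chern classes of its derived direct image on $Y$. So it is spanned by slant products $c/a$, where $a\in H_*(X^r,\Z)$ and $c$ is an integral polynomial in Chern classes of algebraic bundles on $Y\times X^r$. We have $\theta(c/a)=c/\theta a$, so $Y$ is tame.

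The class $\Sq^{2i}c$ is the reduction of another such polynomial $c'$. The positive Steenrod squares vanish on $X^r$, so $\Sq^{2i}(c/a)=c'/a$. This gives the last claim.
\end{proof}

Let $Y^{[2]}$ be the Hilbert scheme of two points. Let $\pi$ be its double cover by the blow-up of $Y^2$ along the diagonal, let $i:D\to Y^{[2]}$ be the exceptional divisor, and let $\eta\in H^2(D)$ be the tautological class of the projective bundle $D\to Y$. We omit pullbacks from the notation. As $H^*(Y,\Z)$ is torsion free, Totaro's results \cite[Theorems 2.2 and 4.2]{To} give the following.
\begin{itemize}
\item[(a)] $H^*(Y^{[2]},\Z)$ is torsion free.
\item[(b)] The kernel of $i_*$ on $H^*(D,\F_2)$ is spanned by the classes
$$\eta^j(\eta^ru+\eta^{r-1}\Sq^2u+\dots+\Sq^{2r}u),$$
where $u\in H^*(Y,\F_2)$ has degree $2r$ or $2r+1$ and $0\le j<\dim Y-r$.
\item[(c)] If $(a_j)$ is a homogeneous basis of $H^*(Y,\F_2)$, then the classes $\pi_*(a_j\otimes a_l)$ with $j<l$ are linearly independent on $Y^{[2]}\setminus D$.
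\end{itemize}

\begin{prp}\label{prp:hilb}
The polynomial $e(Y^{[2]})$ is positive at $t=-1$.
\end{prp}
\begin{proof}
Its coefficients are nonnegative. So it is enough to show that $\theta$ preserves $H^m(Y^{[2]},\cO)$ for $m\equiv2\pmod4$, but not for $m=4$. The map
$$\Psi=(\pi_*,i_*):H^m(Y^2,\cO)\oplus H^{m-2}(D,\cO)\to H^m(Y^{[2]},\cO)$$
comes from a morphism of Hodge structures, and $\theta$ preserves its source. Its image contains $2H^m(Y^{[2]},\cO)$, because $\pi_*\pi^*=2$.

Let $m\equiv2\pmod4$. The symmetric tensors in $H^m(Y^2,\F_2)$ are spanned by the classes $a_j\otimes a_l+a_l\otimes a_j$ and by $a_j\otimes a_j$ with $a_j$ of odd degree. All of them lift to anti-invariant integral classes, so they are killed by $\pi_*$, in view of (a). By (c), the kernel of $\Psi$ modulo $2$ is therefore the direct sum of the symmetric tensors and $\ker i_*$. It is preserved by $\theta$, by (b) and Lemma \ref{lmm:tame}. Its preimage in the source is mapped by $\Psi$ onto $2H^m(Y^{[2]},\cO)$, which is thus preserved too.

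Let $m=4$, $a\in H^2(Y,\F_2)$ and $c=a\otimes1$. The virtual normal bundle of $\pi$ has first Chern class $[D]$, so Wu's formula gives $\Sq^2\pi_*c=\pi_*(c^2)+i_*a$. On the other hand, $\Sq^2\pi_*c=(\pi_*c)^2=\pi_*(c^2+a\otimes a)$. Hence
\begin{equation}\label{eq:wu}
\pi_*(a\otimes a)=i_*a.
\end{equation}
The determinant $Y\to J$ is a fibre bundle with simply connected fibres \cite[\S9]{AB}, so $H^2(J,\F_2)$ embeds in $H^2(Y,\F_2)$. By (b), $i_*$ is injective on $H^2(Y,\F_2)$.

Let $(\theta_{lj})$ be the matrix of $\theta$ in a basis $(b_j)$ of $H^2(J,\Z)$, and suppose that $\theta$ preserves $H^4(Y^{[2]},\cO)$. Applying $\theta$ to \eqref{eq:wu} with $a=b_j$, we get modulo $2$
$$\sum_l\theta_{lj}\,i_*b_l=\pi_*(\theta b_j\otimes\theta b_j)=\sum_l\theta_{lj}^2\,i_*b_l.$$
So $|\theta_{lj}(\theta_{lj}-1)|\le|2|$ for all $l,j$. Since $\|\theta-1\|<1$, the left side equals $|\theta_{lj}-\delta_{lj}|$. This contradicts $\|\theta-1\|>|2|$.
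\end{proof}

\begin{thr}\label{thr:false}
For every complex curve of genus $g\ge2$ and every slope $\mu$, the coefficient of $x^{2\ga}$ in $R_\mu\circ\Exp(A_\mu/(1-\LL))$ is nonzero in $\widehat K\otimes\Q$. It stays nonzero if $A_{2\ga}$ is replaced by any element of $K_0(\Var_\C)[\LL^{-1}]$.
\end{thr}
\begin{proof}
Put $a=[Y]/(1-\LL)\in\mathcal T$. The coefficient is
$$R_{2\ga}+\LL^{(g-1)n^2}R_\ga a+\frac{A_{2\ga}}{1-\LL}+\Sym^2a.$$
From $a=[Y]+\LL a$ we get $(1-\LL^2)\Sym^2a=[\Sym^2Y]+\LL[Y]a$. Moreover, $[\Sym^2Y]=[Y^{[2]}]-[D]+[Y]$, and $D$ is tame. By Lemma \ref{lmm:tame}, the map $e$ sends the coefficient to
$$\frac{e(A_{2\ga})}{1-t}+\frac{e(Y^{[2]})}{1-t^2}.$$
Here $e(A_{2\ga})$ is a Laurent polynomial. By Proposition \ref{prp:hilb} this rational function has a pole at $t=-1$, so it is nonzero.
\end{proof}

\end{document}
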